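# A short construction of $\mu$-complete Souslin trees on $\mu^+$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We give a short proof of a theorem of Kojman and Shelah: if $\mu^{<\mu}=\mu$, $2^\mu=\mu^+$, and some stationary subset of $\{\alpha<\mu^+:\operatorname{cf}\alpha<\mu\}$ does not reflect, then $\mu^+$ carries a $\mu$-complete Souslin tree. We run one elementary construction $\omega$ times and show that one of the resulting trees is Souslin. No club guessing sequence and no coherent sequence of clubs is needed.

**Introduction** By a classical argument going back to Jensen [J], $\mu^{<\mu}=\mu$ and a diamond sequence on the ordinals of cofinality $\mu$ yield a $\mu$-complete Souslin tree on $\mu^+$. Gregory [G] obtained a Souslin tree from $\mu^{<\mu}=\mu$, $2^\mu=\mu^+$ and a non-reflecting stationary set of ordinals of smaller cofinality. The usual way to exploit such a set is to omit branches at its levels, which destroys $\mu$-completeness. Kojman and Shelah [KS] proved that Gregory's hypotheses nevertheless give a $\mu$-complete Souslin tree.

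Their proof has three parts. They construct clubs which cohere and whose non-accumulation points guess subsets of $\mu^+$, they count the initial segments of these clubs, and they build a tree along them. Later work also passes through a guessing principle. Brodsky and Rinot give a streamlined construction of a complete Souslin tree from diamond and a coherent guessing sequence ([BR1], Proposition 2.2; see [BR2] for the general theory). Rinot [R] derives a principle of this kind from a hypothesis weaker than Gregory's, using club guessing, $\diamondsuit^*$ and the Engelking–Karłowicz theorem.

Here the intermediate principle is eliminated. Each node gets a preferred extension on every higher level, and the preferred extensions on a limit level are assembled from those on lower levels (Lemma 2 below). This is done along the clubs that witness non-reflection, which are never modified. They have order type at most $\mu$, so completeness alone carries a branch past their accumulation points, and there is no coherence to arrange. Running the construction $\omega$ times produces a Souslin tree (Theorem 3 below), and the Kojman–Shelah theorem follows (Corollary 4 below).

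Several ingredients are borrowed. The plan of making $\omega$ attempts, with diamond guessing all the counterexamples at once, comes from the proof of Theorem 3 of [KS], where it is applied to sequences of clubs. The descent in Claim 3.2 is a walk in the sense of Todorčević [T]. Taking all branches at small cofinalities, and designated branches at cofinality $\mu$, is standard.

**1. Notation**: (1) Until Corollary 4, $\mu$ is an uncountable cardinal with $\mu^{<\mu}=\mu$ (so $\mu$ is regular), and $\lambda=\mu^+$.

(2) A tree is a subset of ${}^{<\lambda}2$ closed under initial segments and ordered by $\subseteq$. We write $\operatorname{Lev}(x)$ for the length of $x$, $T_\alpha$ for the set of nodes of length $\alpha$, and $T(\alpha)$ for the set of nodes of length $<\alpha$. A node is *above* a set $A$ if it extends or equals a member of $A$. A tree is *$\mu$-complete* if every increasing sequence of length $<\mu$ has an upper bound. It is *Souslin* if it has height $\lambda$ and no chain or antichain of size $\lambda$.

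(3) $S\subseteq\lambda$ is a stationary set of limit ordinals which does not reflect: $S\cap\beta$ is non-stationary in $\beta$ whenever $\beta<\lambda$ has uncountable cofinality. For each limit $\beta<\lambda$ fix a club $e_\beta\subseteq\beta$ of order type $\operatorname{cf}\beta$ with $e_\beta\cap S=\emptyset$. (When $\operatorname{cf}\beta=\omega$, use successor ordinals.) For successors let $e_{\gamma+1}=\{\gamma\}$.

(4) A *diamond sequence* on $S$ is a sequence $\langle X_\alpha:\alpha\in S\rangle$ such that $\{\alpha\in S:X\cap\alpha=X_\alpha\}$ is stationary for every $X\subseteq\lambda$.

**2. Lemma**: Let $R\subseteq S$, and let $A_\alpha\subseteq{}^{<\alpha}2$ for $\alpha\in R$. *Then* there are a tree $T$ and, for all $\beta<\lambda$ and $x\in T(\beta+1)$, a node $b(x,\beta)\in T_\beta$ extending $x$, such that:

(a) $T$ is $\mu$-complete, every node has two immediate successors, and $1\le|T_\beta|\le\mu$ for all $\beta<\lambda$.

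(b) If $\operatorname{cf}\delta=\mu$, then $T_\delta=\{b(x,\delta):x\in T(\delta)\}$.

(c) If $\alpha\in R$ and $A_\alpha$ is a maximal antichain of $T(\alpha)$, then $b(x,\alpha)$ is above $A_\alpha$ for every $x\in T(\alpha)$.

(d) If $\alpha\in S$, $\alpha<\beta<\lambda$ and $\beta\notin R$, then for every $x\in T(\alpha)$ there is $y\in T(\alpha)$ with
$$b(y,\min(e_\beta\setminus\alpha))\subseteq b(x,\beta).$$

**Discussion**: At a level of small cofinality the guess $A_\alpha$ removes no branch. It only influences which extensions are preferred. Clause (d) passes this influence upwards through the ordinals outside $R$. An ordinal of $R$ with a wrong guess may block it, and in Theorem 3 we get rid of such ordinals by shrinking $R$.

**Proof**: We define $T_\beta$ and $b(\cdot,\beta)$ by recursion on $\beta$, always with $b(x,\beta)=x$ for $x\in T_\beta$. Let $T_0=\{\emptyset\}$. Let $T_{\gamma+1}=\{t^\frown i:t\in T_\gamma,\ i<2\}$, and let $b(x,\gamma+1)=b(x,\gamma)^\frown0$ for $x\in T(\gamma+1)$.

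Suppose $\beta$ is a limit and $x\in T(\beta)$. If $\beta\in R$ and $A_\beta$ is a maximal antichain of $T(\beta)$, choose $x_0\in T(\beta)$ which extends $x$ and is above $A_\beta$. Otherwise let $x_0=x$. Let $\langle\beta_i:i<\operatorname{cf}\beta\rangle$ be the increasing enumeration of the club $\{\operatorname{Lev}(x_0)\}\cup(e_\beta\setminus\operatorname{Lev}(x_0))$. Put
$$x_{i+1}=b(x_i,\beta_{i+1}),\qquad x_i=\bigcup_{j<i}x_j\ \text{ for limit } i,\qquad b(x,\beta)=\bigcup_{i<\operatorname{cf}\beta}x_i .$$
If $\operatorname{cf}\beta=\mu$, define $T_\beta$ by (b). If $\operatorname{cf}\beta<\mu$, let $T_\beta$ consist of all $t\in{}^\beta2$ whose proper initial segments lie in $T(\beta)$. The recursion on $i$ is legitimate: for limit $i<\operatorname{cf}\beta\le\mu$ we have $\operatorname{cf}\beta_i<\mu$, so $x_i\in T_{\beta_i}$.

Clauses (b) and (c) hold by construction. In (a), only the size of the limit levels of cofinality $<\mu$ needs comment. A node of such a level $T_\beta$ is determined by its restrictions to the members of $e_\beta$, so inductively $|T_\beta|\le\mu^{<\mu}=\mu$.

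We check (d). If $\beta$ is a successor, take $y=x$. If $\beta$ is a limit, then $x_0=x$ because $\beta\notin R$, and so $\beta_0<\alpha$. Let $i$ be least with $\beta_i\ge\alpha$. Then $i>0$ and $\beta_i=\min(e_\beta\setminus\alpha)$. If $i$ were a limit, continuity would give $\alpha=\beta_i\in e_\beta\cap S$, which is impossible. So $i=j+1$, and $y=x_j$ is as required. ⊣ 2

**3. Theorem**: If $2^\mu=\lambda$ and there is a diamond sequence on $S$, then there is a $\mu$-complete Souslin tree on $\lambda$.

**Proof**: Fix a diamond sequence $\langle X_\alpha:\alpha\in S\rangle$ and a bijection $\pi:\omega\times{}^{<\lambda}2\to\lambda$. For $n<\omega$ and $\alpha\in S$ let
$$A^n_\alpha=\{t\in{}^{<\alpha}2:\pi(n,t)\in X_\alpha\}.$$

Assume that the conclusion fails. We define sets $S=R_0\supseteq R_1\supseteq\cdots$. Given $R_n$, apply Lemma 2 to $\langle A^n_\alpha:\alpha\in R_n\rangle$, obtaining $T^n$ and $b_n$. By assumption $T^n$ is not Souslin. Since its nodes split, a chain of size $\lambda$ would give an antichain of size $\lambda$. So we can choose a maximal antichain $A^n\subseteq T^n$ of size $\lambda$.

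For $\alpha\le\beta<\lambda$, call the pair $(\alpha,\beta)$ *$n$-good* if $b_n(x,\beta)$ is above $A^n$ for every $x\in T^n(\alpha)$. Let
$$R_{n+1}=\{\alpha\in R_n:(\alpha,\alpha)\text{ is $n$-good}\}.$$
Finally, let $G=\bigcap_{n<\omega}R_n$.

**3.1 Claim**: $G$ is stationary.

**Proof**: Let $X=\{\pi(n,t):n<\omega,\ t\in A^n\}$. All levels have size at most $\mu$, so club many $\alpha$ have the following property: for all $n$ and all $x\in T^n(\alpha)$, we have $\pi(n,x)<\alpha$ and $x$ is comparable with a member of $A^n\cap T^n(\alpha)$.

Stationarily many of these $\alpha$ lie in $S$ and satisfy $X_\alpha=X\cap\alpha$. For such an $\alpha$ and every $n$, the set $A^n_\alpha$ equals $A^n\cap T^n(\alpha)$ and is a maximal antichain of $T^n(\alpha)$. By 2(c), $\alpha\in R_n$ implies $\alpha\in R_{n+1}$. Hence $\alpha\in G$. ⊣ 3.1

**3.2 Claim**: If $\alpha\in G$ and $\alpha\le\beta<\lambda$, then $(\alpha,\beta)$ is $n$-good for all sufficiently large $n$.

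**Proof**: Fix $\alpha$ and use induction on $\beta$. If $\beta\in G$, then $(\beta,\beta)$ is $n$-good for every $n$, and hence so is $(\alpha,\beta)$.

If $\beta\notin G$, then $\alpha<\beta$. Let $\beta'=\min(e_\beta\setminus\alpha)$, so that $\alpha\le\beta'<\beta$. For all sufficiently large $n$ we have $\beta\notin R_n$, as these sets decrease, and $(\alpha,\beta')$ is $n$-good, by the induction hypothesis. For these $n$, clause 2(d) shows that $(\alpha,\beta)$ is $n$-good. ⊣ 3.2

Let $\delta$ be the supremum of the first $\mu$ members of $G$, so $\operatorname{cf}\delta=\mu$. For each $n$, since $|A^n|=\lambda$, there is $a_n\in A^n$ with $\operatorname{Lev}(a_n)>\delta$. By 2(b),
$$a_n\restriction\delta=b_n(x_n,\delta)\quad\text{for some }x_n\in T^n(\delta).$$
As $\operatorname{cf}\delta>\omega$, some $\alpha\in G\cap\delta$ exceeds $\operatorname{Lev}(x_n)$ for all $n$. By Claim 3.2 there is an $n$ for which $(\alpha,\delta)$ is $n$-good. Then $a_n\restriction\delta$ is above $A^n$, so $a_n$ properly extends another member of the antichain $A^n$. This is a contradiction. ⊣ 3

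**4. Corollary** (Kojman and Shelah): Suppose that $\mu^{<\mu}=\mu$, that $2^\mu=\mu^+$, and that $S\subseteq\{\alpha<\mu^+:\operatorname{cf}\alpha<\mu\}$ is stationary and does not reflect. *Then* $\mu^+$ carries a $\mu$-complete Souslin tree.

**Proof**: Let $\lambda=\mu^+$. We may assume that $S$ consists of limit ordinals, and in particular $\mu$ is uncountable. By Theorem 3 it suffices to have a diamond sequence on $S$. Its existence is the standard fact, also used in [KS], which follows from [G], Lemma 2.1, by an argument of Kunen. We recall the proof.

Using $2^\mu=\lambda$, list the subsets of $\mu\times\lambda$ of size at most $\mu$ as $\langle Y_\xi:\xi<\lambda\rangle$. For $\alpha\in S$, using $\mu^{<\mu}=\mu$, list as $\langle Z_{\alpha,i}:i<\mu\rangle$ all unions of fewer than $\mu$ sets from $\{Y_\xi:\xi<\alpha\}$. Let $X^i_\alpha=\{\gamma<\alpha:(i,\gamma)\in Z_{\alpha,i}\}$.

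Suppose that for no $i<\mu$ is $\langle X^i_\alpha:\alpha\in S\rangle$ a diamond sequence. Choose sets $X^i\subseteq\lambda$ and clubs $E_i$ such that $X^i\cap\alpha\ne X^i_\alpha$ for all $\alpha\in S\cap E_i$. Let $Z=\bigcup_{i<\mu}\{i\}\times X^i$. For club many $\alpha$, every set $Z\cap(\mu\times\gamma)$ with $\gamma<\alpha$ belongs to $\{Y_\xi:\xi<\alpha\}$. Take such an $\alpha$ in $S\cap\bigcap_{i<\mu}E_i$. Since $\operatorname{cf}\alpha<\mu$, we have $Z\cap(\mu\times\alpha)=Z_{\alpha,i}$ for some $i$. Then $X^i\cap\alpha=X^i_\alpha$, a contradiction. ⊣ 4

**5. Remark**: (1) Theorem 3 does not restrict the cofinalities in $S$. The set $\{\delta<\mu^+:\operatorname{cf}\delta=\mu\}$ never reflects, so for uncountable $\mu$ the theorem also contains the classical result quoted at the start of the introduction.

(2) The argument produces the tree only. It does not reprove the guessing principles of [KS] and [R], which are of independent interest.

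**6. Problem**: Non-reflection was used only in checking 2(d). Is there an equally direct construction from the weaker hypothesis of [R]?
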